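\documentclass[a4paper]{article}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem}
\usepackage[small]{titlesec}
\usepackage[hmarginratio={1:1},textwidth=400pt]{geometry}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newcommand{\C}{\mathbb{C}}
\newcommand{\PP}{\mathcal{P}}
\newcommand{\QQ}{\mathcal{Q}}
\newcommand{\KK}{\mathcal{K}}
\newcommand{\WW}{\mathcal{W}}
\newcommand{\hP}{\widehat{\PP}}
\newcommand{\angs}[1]{\langle #1\rangle}
\newcommand{\canp}{\C\angs{\PP}}
\newcommand{\csqp}{\C[\PP]}
\newcommand{\Set}{\mathbf{Set}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\fam}{\mathsf{fam}}
\newcommand{\sub}{\mathsf{sub}}
\newcommand{\rel}{\rightsquigarrow}
\newcommand{\ent}{\vdash}
\newcommand{\qdot}{\,.\,}
\newcommand{\inv}{^{-1}}
\newcommand{\ve}{\varepsilon}
\newcommand{\ax}[1]{\textup{(#1)}}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
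\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\newtheorem{examples}[theorem]{Examples}
\newenvironment{anumerate}{\begin{enumerate}[label=(\textit{\alph*})]}{\end{enumerate}}
\newenvironment{inumerate}{\begin{enumerate}[label=\normalfont(\roman*)]}{\end{enumerate}}

\title{Model structures on categories of\\ partial equivalence relations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
For every existential doctrine $\PP$ we show that the category $\canp$ of partial
equivalence relations and compatible maps is a category of fibrant objects whose
homotopy category is the category $\csqp$ of functional relations, and we determine
exactly when it is a Quillen model category. For a tripos this happens if and only if
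the base has finite limits and colimits. In particular, every tripos over a topos gives
a proper model category presenting the associated topos, and geometric morphisms of
such triposes give Quillen adjunctions.

We also characterize the indexed frames on which all finite-meet-preserving maps
admit left, respectively right, derived functors. These results strengthen theorems of
J.~Frey.
\end{abstract}

\section*{Introduction}

The tripos-to-topos construction of Hyland, Johnstone and Pitts~\cite{HJP80} turns an
indexed poset $\PP$ on a category $\C$ into a category $\csqp$ of partial equivalence
relations and functional relations. Localic toposes and realizability toposes arise in
this way. The construction makes sense for every \emph{existential doctrine}, that is,
whenever $\PP$ interprets $\top$, $\wedge$ and $\exists$. The same objects form a second
and simpler category $\canp$, whose morphisms are the morphisms of $\C$ that respect the
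relations.

Frey~\cite[Theorems~4.7 and~5.5]{Fre19} proved that $\canp$ is a category of fibrant
objects with homotopy category $\csqp$, provided that $\PP$ is an \emph{indexed frame}.
This hypothesis asks for finite limits in $\C$, quantification along all morphisms, and
the Beck--Chevalley condition for all pullbacks. He also proved that a
finite-meet-preserving map $\PP\to\QQ$ has a right derived functor if $\PP$ is a tripos,
and a left derived functor if $\PP$ has enough $\exists$-prime
predicates~\cite[Theorem~8.4]{Fre19}. His right derived functors are computed on
`proto-fibrant' objects, a notion which lies outside the structure of a category of
fibrant objects. This suggests three questions: whether the hypothesis on $\PP$ is
needed, whether there is a full model structure, and what the exact conditions for
derived functors are.

\medskip

In this paper we answer all three. With a smaller class of fibrations, $\canp$ is a
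category of fibrant objects with homotopy category $\csqp$ for \emph{every} existential
doctrine, with no use of pullbacks or equality (Theorem~\ref{thm:cofo}).

Our main result, Theorem~\ref{thm:model}, is a necessary and sufficient condition for
$\canp$ to be a \emph{Quillen model category} with the same weak equivalences. It also
determines all classes of objects that occur as the cofibrant objects of such a
structure. For a tripos, the condition holds if and only if $\C$ has finite limits and
colimits (Theorem~\ref{thm:tripos}). There is then a proper model structure in which all
objects are cofibrant and the fibrant objects are exactly the proto-fibrant ones, and
geometric morphisms of triposes become Quillen adjunctions
(Proposition~\ref{prop:quillen}). The condition can fail for indexed frames, even for
Boolean ones over $\Set$ (Example~\ref{ex:none}). We further determine when there is a
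model structure with all objects fibrant, and when Frey's own fibrations belong to a
model structure (Theorem~\ref{thm:fibrant}).

Finally, all finite-meet-preserving maps out of an indexed frame $\PP$ have left derived
functors if and only if $\PP$ is \emph{$\exists$-continuous}
(Theorem~\ref{thm:derived}). For the tripos of a frame this means complete
distributivity, so it holds for $[0,1]$, where no predicate on a nonempty set is
$\exists$-prime. Right derived functors are characterized in the same way by the
existence of enough proto-fibrant objects. Here one must either ask for absolute derived
functors or impose a mild condition on $\C$, satisfied by all toposes, and we show that
this proviso cannot be omitted.

\subsection*{Related work.}

Realizability toposes have been presented as homotopy categories
in~\cite{Ros16,vdB20}, and exact completions of path categories in~\cite{vdBM18}. More
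recently, Awodey and Emmenegger~\cite{AE25} restricted the factorization systems of the
Joyal--Tierney model structure~\cite{JT91} to coherent groupoids in presheaves on
partitioned assemblies, and recovered the effective topos from the $0$-types.
Agwu~\cite{Agw25} constructed a model structure on groupoids in assemblies, and obtained
the realizability topos from the $0$-types whose assembly of objects is partitioned. Both
constructions contain higher types, which ours does not. Both rest on the projectivity
of partitioned assemblies, which has no counterpart for a general tripos.

Several of our tools are borrowed. The graph of a functional relation is the span used
in the proof of~\cite[Theorem~5.5]{Fre19}, where it is already observed that the
localization property can be proved without fibrations. Our first factorization adapts
the usual one for internal categories~\cite{JT91,EKV05}, and the `if' part of
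Theorem~\ref{thm:fibrant}(ii) is an analogue of the theorem of Everaert, Kieboom and Van
der Linden for sites with enough projectives. Our second factorization is in the style
of Bousfield and Friedlander~\cite{BF78}. Fibrant replacement in a tripos is the weak
completion of~\cite{HJP80}, which is studied as a reflection in~\cite{Fre15}. Splitting
predicates and $\exists$-completions are treated in~\cite{Fre19,Tro20,MT21}, and Maietti
and Trotta~\cite{MT25} compare the topos of a tripos with that of its
$\exists$-completion. The notion of $\exists$-continuity is analogous to the existence
of least covering sieves for essential localizations~\cite{KL89}.

\section{Existential doctrines and partial equivalence relations}

We assume the axiom of choice, and deal with large categories by means of a universe.

An \emph{existential doctrine} is a functor $\PP:\C^{\mathsf{op}}\to\mathbf{Pos}$ on a
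category with finite products, subject to two conditions.
\begin{itemize}
\item The fibers $\PP(I)$ have finite meets, preserved by the reindexing maps $f^*$.
\item Reindexing along each projection $I\times J\to I$ has a left adjoint, which is
natural in $I$ and satisfies the Frobenius law.
\end{itemize}
We reason in its internal language, which is many-sorted $(\top,\wedge,\exists)$-logic
without equality. The context of a judgment consists of the variables occurring freely
in it.

An \emph{indexed frame} is an existential doctrine such that $\C$ has finite limits and
every $f^*$ has a left adjoint $\exists_f$, with the Frobenius law and the
Beck--Chevalley condition for all pullbacks. Indexed frames also interpret equality. A
natural transformation between existential doctrines on $\C$ is \emph{cartesian} if it
preserves finite meets. A \emph{morphism of indexed frames} is a cartesian map
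commuting with all $\exists_f$.

A \emph{tripos} is an existential doctrine which interprets intuitionistic first-order
logic with equality (a first-order hyperdoctrine in the sense of~\cite{Pit02}) and
satisfies the following condition.
\begin{description}
\item[(PO)] For each $A\in\C$ there are an object $\mathfrak PA$ and a predicate
$(x\in m)$ on $A\times\mathfrak PA$, such that each $\varphi\in\PP(A\times J)$ is of the
form $\varphi(x,j)\equiv(x\in hj)$ for some $h:J\to\mathfrak PA$.
\end{description}
This includes the triposes of~\cite{HJP80} and of~\cite{Fre19}.

Until further notice $\PP$ is an arbitrary existential doctrine on $\C$.

\begin{definition}
A \emph{partial equivalence relation} on $A\in\C$ is a symmetric and transitive
predicate $\rho\in\PP(A\times A)$. Its \emph{support} $\rho_0\in\PP(A)$ is
$\rho(x,x)$, abbreviated $\rho x$. The pairs $(A,\rho)$ are the objects of two
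categories. Unless stated otherwise we write
\[
X=(A,\rho),\qquad Y=(B,\sigma),\qquad T=(K,\tau).
\]
\begin{anumerate}
\item The morphisms $f:X\to Y$ of $\canp$, called \emph{maps}, are the morphisms
$f:A\to B$ of $\C$ with $\rho(x,y)\ent\sigma(fx,fy)$.
\item The morphisms $\phi:X\rel Y$ of $\csqp$, called \emph{functional relations}, are
the predicates $\phi\in\PP(A\times B)$ satisfying
\begin{description}
\item[(strict)] $\phi(x,u)\ent\rho x\wedge\sigma u$
\item[(cong)] $\rho(x,y),\phi(x,u),\sigma(u,v)\ent\phi(y,v)$
\item[(singval)] $\phi(x,u),\phi(x,v)\ent\sigma(u,v)$
\item[(tot)] $\rho x\ent\exists u\qdot\phi(x,u)$.
\end{description}
They compose as relations, and the identity of $X$ is $\rho$.
\item The identity-on-objects functor $E:\canp\to\csqp$ is given by
$Ef(x,u)\equiv\rho x\wedge\sigma(fx,u)$. We say that $f$ \emph{represents} $Ef$.
\item The class $\WW$ of \emph{weak equivalences} consists of the maps $f:X\to Y$ with
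\begin{description}
\item[(inj)] $\rho x,\rho y,\sigma(fx,fy)\ent\rho(x,y)$
\item[(esurj)] $\sigma u\ent\exists x\qdot\rho x\wedge\sigma(fx,u)$.
\end{description}
\end{anumerate}
\end{definition}

These are the definitions of~\cite{Fre19}. None of them mentions equality.

\begin{lemma}\label{lem:basic}
\begin{inumerate}
\item For $\phi:X\rel Y$ and maps $a:T\to X$, $b:T\to Y$ we have
$(\phi\circ Ea)(t,u)\equiv\tau t\wedge\phi(at,u)$, and $\phi\circ Ea=Eb$ if and only if
$\tau t\ent\phi(at,bt)$. In particular, maps $a,a':T\to X$ satisfy $Ea=Ea'$ if and only
if $\tau t\ent\rho(at,a't)$.
\item If $\phi:X\rel Y$ and $f:A\to B$ in $\C$ satisfy $\rho x\ent\phi(x,fx)$, then $f$
is a map and represents $\phi$.
\item Let $p:X\to Y$ and $b:T\to Y$ be maps, where $p$ satisfies \ax{inj}. If
$d:K\to A$ in $\C$ satisfies $pd=b$ and $\tau t\ent\rho(dt)$, then $d$ is a map
$T\to X$.
\item A map $f$ is a weak equivalence if and only if $Ef$ is invertible.
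\end{inumerate}
\end{lemma}
\begin{proof}
\emph{Ad (i).} The formula follows from \ax{cong}. If $\phi\circ Ea=Eb$, substitute $bt$
for $u$ to get the judgment. Conversely, given the judgment and the hypothesis $\tau t$,
the formulas $\phi(at,u)$ and $\sigma(bt,u)$ are equivalent by \ax{singval} and
\ax{cong}.

\emph{Ad (ii).} From $\rho(x,y)$ we get $\phi(x,fx)$ and $\phi(y,fy)$, hence
$\phi(x,fy)$, hence $\sigma(fx,fy)$. Now apply (i) with $a=\id$.

\emph{Ad (iii).} From $\tau(t,t')$ we get $\rho(dt)$, $\rho(dt')$ and
$\sigma(pdt,pdt')$, hence $\rho(dt,dt')$.

\emph{Ad (iv).} If the converse of a functional relation $\phi$ is functional, then it
is inverse to $\phi$. If on the other hand $\phi$ has an inverse $\gamma$, then
\[
\phi(x,u)\ent\exists y\qdot\gamma(u,y)\wedge\rho(x,y)\ent\gamma(u,x),
\]
and by symmetry $\gamma$ is the converse of $\phi$. Finally, \ax{singval} and \ax{tot}
for the converse of $Ef$ are equivalent to \ax{inj} and \ax{esurj} for $f$.
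\end{proof}

\begin{definition}
Let $Y$ be an object, $e:J\to B$ a morphism of $\C$, and $\psi\in\PP(J)$ a predicate
with $\psi\le e^*\sigma_0$. We write $Y[e,\psi]$ for $J$ equipped with the partial
equivalence relation
\[
\psi j\wedge\psi j'\wedge\sigma(ej,ej').
\]
A \emph{descent predicate} on $Y$ is a predicate $\varphi\le\sigma_0$ with
$\varphi u,\sigma(u,v)\ent\varphi v$. For such a predicate we put
$Y|_\varphi=Y[\id,\varphi]$.
\end{definition}

The support of $Y[e,\psi]$ is $\psi$, and $e$ is a map $Y[e,\psi]\to Y$ satisfying
\ax{inj}. In an indexed frame it is a weak equivalence whenever
$\exists_e\psi=\sigma_0$.

\begin{remark}\label{rem:limits}
The forgetful functor $\canp\to\C$ has the fully faithful right adjoint
$A\mapsto(A,\top)$. Hence if $\canp$ has finite limits or finite colimits, then so does
$\C$. Conversely, suppose that a finite diagram of objects $(A_i,\rho_i)$ has a limit
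cone $(p_i:A\to A_i)$ in $\C$. Then $(A,\bigwedge_i(p_i\times p_i)^*\rho_i)$ is its limit
in $\canp$. In particular $\canp$ has finite products, and its terminal object
$1=(1,\top)$ is also terminal in $\csqp$.

This description shows that, when $\canp$ has finite limits, equalizers satisfy
\ax{inj} and \ax{inj} is stable under pullback. We shall also use that \ax{inj} is stable
under composition, and that $g$ satisfies \ax{esurj} whenever some composite $gf$ does.
\end{remark}

\section{Graphs, display maps and the homotopy category}

Conditions \ax{strict} and \ax{cong} say that $\phi$ is a descent predicate on
$X\times Y$. The \emph{graph} of $\phi:X\rel Y$ is the object
$\Gamma\phi=(X\times Y)|_\phi$, with its projections
\[
X\xleftarrow{\;l_\phi\;}\Gamma\phi\xrightarrow{\;r_\phi\;}Y.
\]

\begin{lemma}\label{lem:graph}
\begin{inumerate}
\item For a descent predicate $\varphi$ on $X\times Y$, the projection
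$(X\times Y)|_\varphi\to X$ is a weak equivalence if and only if $\varphi$ is a
functional relation.
\item The maps $T\to\Gamma\phi$ are the pairs $\angs{a,b}$ of maps $a:T\to X$ and
$b:T\to Y$ with $\phi\circ Ea=Eb$. In particular $\phi=Er_\phi\circ(El_\phi)\inv$.
\end{inumerate}
\end{lemma}
\begin{proof}
For the projection, \ax{inj} and \ax{esurj} amount to
\[
\varphi(x,u),\varphi(y,v),\rho(x,y)\ent\sigma(u,v)
\quad\text{and}\quad
\rho x\ent\exists y\,u\qdot\varphi(y,u)\wedge\rho(y,x).
\]
As $\varphi$ is a descent predicate, these are equivalent to \ax{singval} and \ax{tot}.
By Lemma~\ref{lem:basic}(iii), a map $T\to(X\times Y)|_\varphi$ is a pair of maps $a,b$
with $\tau t\ent\varphi(at,bt)$. So (ii) follows from Lemma~\ref{lem:basic}(i).
\end{proof}

A \emph{category of fibrant objects}~\cite{Bro73} has finite products and classes of
weak equivalences and fibrations, both containing the isomorphisms, such that:
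\begin{itemize}
\item weak equivalences satisfy two-out-of-three;
\item fibrations compose and include all maps to $1$;
\item fibrations and trivial fibrations admit, and are stable under, all pullbacks;
\item each diagonal factors as a weak equivalence followed by a fibration.
\end{itemize}
We call a map $Z\to X$ a \emph{display map} if it is isomorphic over $X$ to a projection
$(X\times Y)|_\varphi\to X$, for some $Y$ and some descent predicate $\varphi$.

\begin{theorem}\label{thm:cofo}
Let $\PP$ be an existential doctrine.
\begin{inumerate}
\item $\canp$ is a category of fibrant objects, with the display maps as fibrations and
$\WW$ as weak equivalences.
\item Every functor $G$ on $\canp$ which inverts $\WW$ factors uniquely through $E$.
Thus $\csqp$ is the homotopy category of $\canp$.
\end{inumerate}
\end{theorem}
\begin{proof}
\emph{Ad (i).} By Lemma~\ref{lem:basic}(iv), $\WW$ contains the isomorphisms and
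satisfies two-out-of-three. Isomorphisms are display maps (take $Y=1$), and so are
terminal projections (take $X=1$).

By the description of maps into $(X\times Y)|_\varphi$ in the previous proof, the
pullback of $(X\times Y)|_\varphi\to X$ along $f:T\to X$ is
$(T\times Y)|_{\varphi'}\to T$, where $\varphi'(t,u)\equiv\tau t\wedge\varphi(ft,u)$. If
$\varphi$ is functional then so is $\varphi'=\varphi\circ Ef$. With
Lemma~\ref{lem:graph}(i), this gives the axiom on pullbacks.

Since display maps can be transported along isomorphisms, it suffices for closure under
composition to consider composites
\[
\bigl((X\times Y)|_\varphi\times Z\bigr)|_\psi\to(X\times Y)|_\varphi\to X.
\]
Here $\psi$ entails $\varphi$ and is a descent predicate on $X\times(Y\times Z)$, and
the composite is the projection $(X\times(Y\times Z))|_\psi\to X$.

The diagonal of $X$ factors through $\Gamma(\id_X)=(X\times X)|_\rho$. The first factor
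is a section of the weak equivalence $l_{\id}$, and the second is a display map.

\emph{Ad (ii).} By Lemma~\ref{lem:graph}(ii) the only candidate is
$\widetilde G\phi=Gr_\phi\circ(Gl_\phi)\inv$. Factoring a pair $a,b$ through
$\Gamma\phi$, we see that
\begin{equation}\label{eq:span}
\phi\circ Ea=Eb\quad\text{implies}\quad\widetilde G\phi\circ Ga=Gb.
\end{equation}
With $a=\id$ this gives $\widetilde G(Eb)=Gb$, so in particular $\widetilde G$ preserves
identities. Given $\phi:X\rel Y$ and $\gamma:Y\rel Z$, let $l',r'$ be the projections of
$\Gamma(\gamma\circ Er_\phi)$, and put $a=l_\phi l'$ and $b=r_\phi l'$. Then
$\phi\circ Ea=Eb$ and $\gamma\circ Eb=Er'$, so~\eqref{eq:span} gives
\[
\widetilde G\gamma\circ\widetilde G\phi\circ Ga=Gr'=\widetilde G(\gamma\circ\phi)\circ Ga.
\]
Since $a\in\WW$ we can cancel $Ga$.
\end{proof}

\begin{remark}\label{rem:ff}
By Lemma~\ref{lem:graph}(ii), a family of morphisms between two functors on $\csqp$ is
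natural as soon as it is natural with respect to all $Ef$. So precomposition with $E$ is
fully faithful. It follows that every functor $G$ on $\csqp$, with the identity
transformation, is both a left and a right Kan extension of $GE$ along $E$.
\end{remark}

\section{The category \texorpdfstring{$\canp$}{C<P>} as a model category}

We use the term \emph{model category} for Quillen's closed model
categories~\cite{Qui67,Qui69}. Thus a model category has classes of weak equivalences,
fibrations and cofibrations, subject to the following axioms.
\begin{description}
\item[(M1)] Finite limits and finite colimits exist.
\item[(M2)] Weak equivalences satisfy two-out-of-three.
\item[(M3)] The three classes are closed under retracts.
\item[(M4)] A cofibration has the left lifting property against a fibration if one of
the two is a weak equivalence.
\item[(M5)] Every morphism factors as a cofibration followed by a trivial fibration,
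and as a trivial cofibration followed by a fibration.
\end{description}
By a \emph{model structure on $\canp$} we always mean one which satisfies all five
axioms and whose class of weak equivalences is $\WW$. By Theorem~\ref{thm:cofo}(ii) its
homotopy category is $\csqp$.

\begin{definition}\label{def:adm}
Let $\KK$ be a class of objects of $\canp$.
\begin{anumerate}
\item A map $p:X\to Y$ is a \emph{$\KK$-fibration} if for all $C\in\KK$, $b:C\to Y$ and
$\phi:C\rel X$ with $Ep\circ\phi=Eb$, there is a map $a:C\to X$ with $Ea=\phi$ and
$pa=b$.
\item An object $X$ is \emph{$\KK$-fibrant} if $X\to1$ is a $\KK$-fibration, that is, if
every $\phi:C\rel X$ with $C\in\KK$ is represented by a map.
\item The class $\KK$ is \emph{admissible} if it satisfies the following conditions.
\begin{description}
\item[(K1)] For every $Y$ there is a weak equivalence $c:C\to Y$ with $C\in\KK$, through
which all maps from objects of $\KK$ to $Y$ factor.
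\item[(K2)] Every object admits a weak equivalence into a $\KK$-fibrant object.
\end{description}
\end{anumerate}
\end{definition}

If $p$ is a weak equivalence, then $\phi$ in (\textit{a}) is determined by $b$, and
$pa=b$ implies $Ea=\phi$. So the \emph{trivial} $\KK$-fibrations are the weak
equivalences along which all maps out of objects of $\KK$ can be lifted.

\begin{lemma}\label{lem:kfib}
\begin{inumerate}
\item $\KK$-fibrations are closed under composition and retracts.
\item If $F$ is $\KK$-fibrant and $\gamma:F\rel Y$, then $r_\gamma:\Gamma\gamma\to Y$ is
a $\KK$-fibration.
\end{inumerate}
\end{lemma}
\begin{proof}
Let $(b,\phi)$ be a lifting problem as in Definition~\ref{def:adm}(\textit{a}). For a
composite $qp$, first lift $b$ along $q$ to a representative of $Ep\circ\phi$, and then
lift the result along $p$. For a retract of a $\KK$-fibration $p'$, compose $b$ and
$\phi$ with the inclusions, solve the problem for $p'$, and compose the solution with
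the retraction.

For $r_\gamma$, choose $a:C\to F$ with $Ea=El_\gamma\circ\phi$. Then
$\gamma\circ Ea=Er_\gamma\circ\phi=Eb$, so $\angs{a,b}$ is a map $C\to\Gamma\gamma$
lifting $b$. It represents $\phi$ because $El_\gamma$ is invertible.
\end{proof}

\begin{theorem}\label{thm:model}
Let $\PP$ be an existential doctrine. Then $\canp$ has a model structure if and only if
it has finite limits, finite colimits and an admissible class of objects. More
precisely:
\begin{inumerate}
\item In any model structure on $\canp$, the class $\KK$ of cofibrant objects is
admissible, and fibrant objects are $\KK$-fibrant.
\item If $\canp$ has finite limits and colimits and $\KK$ is admissible, then the
$\KK$-fibrations are the fibrations of a right proper model structure. Its cofibrant
objects are the retracts of objects of $\KK$.
\end{inumerate}
\end{theorem}
\begin{proof}
\emph{Ad (i).} In a model category, every morphism of the homotopy category from a
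cofibrant object to a fibrant object is represented by a map~\cite[Section~I.1]{Qui67}.
So fibrant objects are $\KK$-fibrant, and fibrant replacement gives \ax{K2}. Any trivial
fibration $C\to Y$ with $C$ cofibrant is as required in \ax{K1}.

\medskip

\emph{Ad (ii).} Define the cofibrations to be the maps with the left lifting property
against trivial $\KK$-fibrations. Axioms \ax{M2} and \ax{M3} follow from
Lemmas~\ref{lem:basic}(iv) and~\ref{lem:kfib}(i), and one half of \ax{M4} holds by
definition.

\smallskip

\emph{First factorization.} Given $f:X\to Y$, choose $c:C\to Y$ as in \ax{K1}. Let
$X+C=(D,\kappa)$ be the coproduct, with injections $\iota_1,\iota_2$, and put
$Z=Y\bigl[[f,c],\kappa_0\bigr]$. By Lemma~\ref{lem:basic}(iii), $[f,c]$ factors as
\[
X+C\xrightarrow{\;j\;}Z\xrightarrow{\;q\;}Y,
\]
where $j$ is the identity on $D$ and $q$ satisfies \ax{inj}. Since $c$ factors through
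$q$, the map $q$ satisfies \ax{esurj} and lifts all maps out of objects of $\KK$. So it
is a trivial $\KK$-fibration, and $f=q\circ j\iota_1$.

To see that $j\iota_1$ is a cofibration, let $p:U\to V$ be a trivial $\KK$-fibration,
and let $a:X\to U$ and $b:Z\to V$ satisfy $pa=bj\iota_1$. Lift $bj\iota_2$ along $p$ to
$e:C\to U$. Then $d=[a,e]:X+C\to U$ satisfies $pd=bj$. The objects $Z$ and $X+C$ have
the same support and $p$ satisfies \ax{inj}, so by Lemma~\ref{lem:basic}(iii) the
underlying morphism of $d$ is also a map $Z\to U$. This is the required filler.

\smallskip

\emph{Second factorization.} Given $f:X\to Y$, choose a weak equivalence $u:X\to F$ as
in \ax{K2}, and put $\gamma=Ef\circ(Eu)\inv$. Then $w=\angs{u,f}$ is a map
$X\to\Gamma\gamma$, and it is a weak equivalence because $l_\gamma w=u$. Factor $w=qi$
with $i$ a cofibration and $q$ a trivial $\KK$-fibration. Then $i$ is a weak
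equivalence, $r_\gamma q$ is a $\KK$-fibration by Lemma~\ref{lem:kfib}, and
$f=r_\gamma q\circ i$. This proves \ax{M5}.

\smallskip

\emph{Lifting.} Let $i:S\to T$ be a trivial cofibration and $p:X\to Y$ a
$\KK$-fibration, and let $a:S\to X$ and $b:T\to Y$ satisfy $pa=bi$. Put
$\psi=Ea\circ(Ei)\inv:T\rel X$, so that $Ep\circ\psi=Eb$. Let $m:N\to\Gamma\psi$ be the
equalizer of $bl_\psi$ and $pr_\psi$. We claim that $n=l_\psi m:N\to T$ is a trivial
$\KK$-fibration.

It satisfies \ax{inj} by Remark~\ref{rem:limits}. The map
$\angs{i,a}:S\to\Gamma\psi$ factors as $mk$, and $nk=i$, so $n$ satisfies \ax{esurj}.
Now let $t:C\to T$ with $C\in\KK$. As $Ep\circ\psi\circ Et=E(bt)$, there is $x:C\to X$
with $Ex=\psi\circ Et$ and $px=bt$. The first equation makes $\angs{t,x}$ a map into
$\Gamma\psi$, and the second makes it factor through $m$. So $t$ lifts along $n$, which
proves the claim.

Since $i$ is a cofibration, there is $s:T\to N$ with $si=k$ and $ns=\id$. Then
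$d=r_\psi ms$ satisfies $di=a$ and $pd=bl_\psi ms=b$. This completes the proof of
\ax{M4}.

\smallskip

\emph{Cofibrant objects.} Objects of $\KK$, and hence their retracts, are cofibrant by
definition. Conversely, the map $c$ in \ax{K1} is a trivial $\KK$-fibration, so it has a
section if $Y$ is cofibrant.

\smallskip

\emph{Right properness.} Let $w':X'\to X$ be the pullback of a weak equivalence
$w:Y'\to Y$ along a $\KK$-fibration $p:X\to Y$. It satisfies \ax{inj} by
Remark~\ref{rem:limits}. Put $\gamma=(Ew)\inv\circ Ep$, and choose a weak equivalence
$\angs{x,y}:C\to\Gamma\gamma$ with $C\in\KK$. Then $x$ is a weak equivalence and
$Ep\circ Ex=E(wy)$. So there is $x':C\to X$ with $Ex'=Ex$ and $px'=wy$. Thus $x'$ is a
weak equivalence which factors through $w'$, and $w'$ satisfies \ax{esurj}.
\end{proof}

The next lemma supplies the finite colimits in all our applications.

\begin{lemma}\label{lem:colim}
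Assume that $\C$ has finite colimits, that the fibers of $\PP$ have finite joins, that
every $f^*$ has a left adjoint $\exists_f$, and that above every
$\theta\in\PP(A\times A)$ there is a least partial equivalence relation $\theta^+$. Then
$\canp$ has finite colimits.
\end{lemma}
\begin{proof}
Given a finite diagram of objects $(A_i,\rho_i)$, let $(k_i:A_i\to A)$ be its colimit in
$\C$ and put $\theta=\bigvee_i\exists_{k_i\times k_i}\rho_i$. For an object $Y$ and
$f:A\to B$, all $fk_i$ are maps if and only if $\theta\le(f\times f)^*\sigma$. The
right-hand side is a partial equivalence relation, so this is equivalent to
$\theta^+\le(f\times f)^*\sigma$. Hence $(A,\theta^+)$ is a colimit.
\end{proof}

\begin{example}\label{ex:none}
An admissible class need not exist. Let $\mathsf B$ be an infinite Boolean algebra, and
for a set $I$ let $\PP(I)$ be the poset of functions $I\to\mathsf B$ with finite image.
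This is an indexed frame on $\Set$ which interprets classical first-order logic, the
quantifiers being computed as finite joins and meets. Every $\theta\in\PP(A\times A)$
takes values in a finite subalgebra, in which its symmetric and transitive closure can
be formed. So $\canp$ has finite limits and colimits.

Suppose that $\KK$ is admissible, and let $2=(\{0,1\},=)$. Choose weak equivalences
$c:C\to1$ and $u:2\to F$ with $C\in\KK$ and $F$ $\KK$-fibrant. Then every functional
relation $1\rel2$ has the form $(Eu)\inv\circ Ea\circ(Ec)\inv$. It therefore takes values
in the finite subalgebra generated by the values of the relations of $C$ and $F$. But
$(b,\neg b)$ is a functional relation $1\rel2$ for every $b\in\mathsf B$, a
contradiction. So $\canp$ has no model structure.
\end{example}

\section{Triposes and geometric morphisms}

Following~\cite[Definition~7.1]{Fre19}, we call an object \emph{proto-fibrant} if every
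functional relation into it is represented by a map, and \emph{proto-cofibrant} if every
functional relation out of it is. There are \emph{enough} proto-fibrant objects if every
object admits a weak equivalence into one, and \emph{enough} proto-cofibrant objects if
every object receives a weak equivalence from one.

\begin{proposition}\label{prop:cofibrant}
Assume that $\canp$ has finite limits and colimits. It has a model structure with all
objects cofibrant if and only if it has enough proto-fibrant objects. In this case there
is a proper such model structure, whose fibrant objects are the proto-fibrant ones and
whose trivial fibrations are the split epimorphisms satisfying \ax{inj}.
\end{proposition}
\begin{proof}
Apply Theorem~\ref{thm:model} to the class $\KK$ of all objects. Condition \ax{K1} is
trivial, and $\KK$-fibrant means proto-fibrant. All maps lift along $p$ if and only if
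$p$ has a section, and then $p$ satisfies \ax{esurj}. A model category with all objects
cofibrant is left proper, by the dual of~\cite[Section~4, Lemma~2]{Bro73}.
\end{proof}

We call this the \emph{injective} model structure.

\begin{theorem}\label{thm:tripos}
Let $\PP$ be a tripos on $\C$. Then $\canp$ has a model structure if and only if $\C$
has finite limits and finite colimits. In this case the injective model structure
exists, and its homotopy category is the topos $\csqp$.
\end{theorem}
\begin{proof}
The condition is necessary by Remark~\ref{rem:limits}. Assume that it holds. Then
$\canp$ has finite limits. For finite colimits we check the hypotheses of
Lemma~\ref{lem:colim}. The left adjoints are
$(\exists_f\varphi)(u)\equiv\exists x\qdot fx=u\wedge\varphi x$. Given
$\theta\in\PP(A\times A)$ and a variable $m$ of sort $\mathfrak P(A\times A)$, let
$\mathrm{per}_\theta(m)$ be the first-order formula saying that the relation
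$(x,y)\in m$ is symmetric, transitive and contains $\theta$. Then
\[
\theta^+(x,y)\;\equiv\;\forall m\qdot\mathrm{per}_\theta(m)\Rightarrow(x,y)\in m
\]
is a partial equivalence relation above $\theta$. It is the least one, since by \ax{PO}
any other is named by a morphism $1\to\mathfrak P(A\times A)$, which can be substituted
for $m$.

It remains to find enough proto-fibrant objects. This is the weak completion
of~\cite[Proposition~3.3]{HJP80}; we include the argument to show that it applies to our
notion of tripos. Given $X$, define predicates on $A\times\mathfrak PA$ and
$\mathfrak PA\times\mathfrak PA$ by
\begin{align*}
\varsigma(x,m)&\;\equiv\;\rho x\wedge\forall y\qdot(y\in m\Leftrightarrow\rho(x,y)),\\
\overline\rho(m,n)&\;\equiv\;\exists x\qdot\varsigma(x,m)\wedge\varsigma(x,n).
\end{align*}
Under the hypothesis $\varsigma(x,m)$, the formulas $\varsigma(x',m)$ and $\rho(x,x')$
are equivalent. It follows that $\overline X=(\mathfrak PA,\overline\rho)$ is an object,
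that $\varsigma$ satisfies \ax{strict}, \ax{cong} and \ax{singval}, and that its
converse is functional. By \ax{PO} applied to $\rho$ it also satisfies \ax{tot}. So
$\varsigma:X\rel\overline X$ is invertible, and every functional relation
$T\rel\overline X$ has the form $\varsigma\circ\phi$ with $\phi:T\rel X$.

Choose $h:K\to\mathfrak PA$ with $\phi(t,y)\equiv(y\in ht)$. Then
$\phi(t,x)\ent\varsigma(x,ht)$, whence $\tau t\ent(\varsigma\circ\phi)(t,ht)$. By
Lemma~\ref{lem:basic}(ii), $h$ represents $\varsigma\circ\phi$. Thus $\overline X$ is
proto-fibrant, and any map representing $\varsigma$ is a weak equivalence
$X\to\overline X$. Now apply Proposition~\ref{prop:cofibrant}.
\end{proof}

\begin{remark}
One cannot replace finite by small colimits in \ax{M1}. The homotopy category of a
cocomplete model category has small coproducts, whereas the effective topos lacks the
countable coproduct of copies of $1$ (see e.g.~\cite[Section~1]{AE25}).
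\end{remark}

A cartesian map $\Phi:\PP\to\QQ$ preserves the validity of judgments built from
predicates by substitution and finite meets. It therefore induces a functor
$\C\angs\Phi:\canp\to\C\angs\QQ$, which sends $(A,\rho)$ to $(A,\Phi\rho)$ and does not
change underlying morphisms. A \emph{geometric morphism} between triposes on $\C$ is a
pair of cartesian maps $\Phi^*:\QQ\to\PP$ and $\Phi_*:\PP\to\QQ$ with
$\Phi^*\dashv\Phi_*$ in each fiber.

\begin{proposition}\label{prop:quillen}
Let $\C$ have finite limits and colimits. Every geometric morphism between triposes on
$\C$ induces a Quillen adjunction $\C\angs{\Phi^*}\dashv\C\angs{\Phi_*}$ between the
injective model structures.
\end{proposition}
\begin{proof}
The functors are adjoint, since $\Phi^*\rho\le(f\times f)^*\sigma$ if and only if
$\rho\le(f\times f)^*\Phi_*\sigma$. The right adjoint preserves split epimorphisms and
\ax{inj}, hence trivial fibrations. So the left adjoint preserves cofibrations. Taking
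left adjoints in $\pi^*\Phi_*=\Phi_*\pi^*$, for $\pi$ a projection, shows that $\Phi^*$
commutes with $\exists$. So the left adjoint also preserves weak equivalences.
\end{proof}

The left adjoint of the derived adjunction applies $\Phi^*$ to objects and to functional
relations. The derived adjunction is thus the geometric morphism of toposes constructed
in~\cite[Section~3]{HJP80}.

\section{Fibrant objects and \texorpdfstring{$\exists$}{E}-continuity}

From now on $\PP$ is an indexed frame. The fibrations of~\cite{Fre19} are the maps
$p:X\to Y$ satisfying
\begin{description}
\item[(fib)] $\rho x,\sigma(px,u)\ent\exists y\qdot\rho(x,y)\wedge py=u$.
\end{description}
By~\cite[Lemma~4.3 and Remark~4.4]{Fre19},
\begin{equation}\label{eq:tfib}
p\in\WW\text{ and }p\text{ satisfies \ax{fib}}
\quad\Longleftrightarrow\quad
p\text{ satisfies \ax{inj} and }\exists_p\rho_0=\sigma_0.
\end{equation}

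\begin{definition}
\begin{anumerate}
\item A predicate $\varpi\in\PP(J)$ is \emph{splitting} if, whenever
$\varpi\le\exists_v\psi$, the morphism $v$ has a section $s$ with $\varpi\le s^*\psi$. It
is \emph{$\exists$-prime} if all its reindexings are splitting. There are \emph{enough}
splitting (or $\exists$-prime) predicates if every predicate has the form
$\exists_e\varpi$ with $\varpi$ of that kind.
\item A \emph{universal presentation} of $\varphi\in\PP(I)$ is a predicate
$\psi\in\PP(I\times J)$ with $\varphi i\equiv\exists j\qdot\psi(i,j)$ and the following
property. For every $\theta\in\PP(I\times M)$ with
$\varphi i\ent\exists m\qdot\theta(i,m)$, there is $h:I\times J\to M$ with
$\psi(i,j)\ent\theta(i,h(i,j))$.
\item $\PP$ is \emph{$\exists$-continuous} if every predicate has a universal
presentation.
\end{anumerate}
\end{definition}

Thus a universal presentation provides Skolem functions for the existential consequences
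of $\varphi$, but need not provide them for its own.

\begin{proposition}\label{prop:cont}
$\canp$ has enough proto-cofibrant objects if and only if $\PP$ is
$\exists$-continuous.
\end{proposition}
\begin{proof}
Assume that $\PP$ is $\exists$-continuous. Given $X$, let $\psi\in\PP(A\times J)$ be a
universal presentation of $\rho_0$. The projection $c:C=X[\pi_1,\psi]\to X$ is a weak
equivalence, so every functional relation $C\rel Y$ has the form $\phi\circ Ec$ with
$\phi:X\rel Y$. By \ax{tot} for $\phi$ there is $h$ with
$\psi(x,j)\ent\phi(x,h(x,j))$. By Lemma~\ref{lem:basic}(i) and (ii), $h$ represents
$\phi\circ Ec$. So $C$ is proto-cofibrant.

Conversely, given $\varphi\in\PP(I)$, let $X$ be $I$ with the relation
$\varphi i\wedge i=i'$. Choose a weak equivalence $c:T\to X$ with $T$ proto-cofibrant,
and put $\psi(i,t)\equiv\tau t\wedge ct=i$. Then
$\varphi i\equiv\exists t\qdot\psi(i,t)$, because $c$ is a map satisfying \ax{esurj}.
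Suppose that $\varphi i\ent\exists m\qdot\theta(i,m)$. Then the projection
$w:X[\pi_1,\theta\wedge\pi_1^*\varphi]\to X$ is a weak equivalence. Let
$\angs{h_1,h_2}$ represent $(Ew)\inv\circ Ec$. We have $\tau t\ent\theta(h_1t,h_2t)$, and
$\tau t\ent h_1t=ct$ because $Eh_1=Ec$. Hence $\psi(i,t)\ent\theta(i,h_2t)$.
\end{proof}

\begin{theorem}\label{thm:fibrant}
Let $\PP$ be an indexed frame such that $\canp$ has finite colimits.
\begin{inumerate}
\item $\canp$ has a model structure with all objects fibrant if and only if $\PP$ is
$\exists$-continuous.
\item The maps satisfying \ax{fib} are the fibrations of a model structure on $\canp$ if
and only if $\PP$ has enough splitting predicates.
\end{inumerate}
\end{theorem}
\begin{proof}
\emph{Ad (i).} We use Proposition~\ref{prop:cont}. If all objects are fibrant, then
cofibrant objects are proto-cofibrant by Theorem~\ref{thm:model}(i), so there are enough
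of the latter.

Conversely, let $\KK$ be the class of proto-cofibrant objects. All objects are
$\KK$-fibrant, so it remains to check \ax{K1}. Given $Y$, choose a weak equivalence
$c:C\to Y$ with $C\in\KK$, and let $l,r$ be the projections of $\Gamma(Ec)$. Then $r$ is
a weak equivalence, and it is a $\KK$-fibration by Lemma~\ref{lem:kfib}(ii). Moreover
$\Gamma(Ec)\in\KK$: a functional relation $\phi$ out of it is represented by $gl$, where
$g$ represents $\phi\circ(El)\inv$.

\medskip

\emph{Ad (ii).} Assume that the model structure exists, and let $\varphi\in\PP(I)$.
Choose a trivial fibration $e$ from a cofibrant object $T$ to $I$ with the relation
$\varphi i\wedge\varphi i'$. Then $\varphi=\exists_e\tau_0$ by~\eqref{eq:tfib}. If
$\tau_0\le\exists_v\psi$, then $v:T[v,\psi\wedge v^*\tau_0]\to T$ is a trivial fibration
by~\eqref{eq:tfib} and the Frobenius law. So it has a section $s$ in $\canp$, and
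$\tau_0\le s^*\psi$. Thus $\tau_0$ is splitting.

Conversely, assume that there are enough splitting predicates, and let $\KK$ be the class
of objects with splitting support. We show that a map $p:X\to Y$ satisfies \ax{fib} if
and only if it is a $\KK$-fibration.

Let $p$ satisfy \ax{fib}, and let $T\in\KK$, $b:T\to Y$ and $\phi:T\rel X$ satisfy
$Ep\circ\phi=Eb$. Then $\phi(t,x)\ent\sigma(px,bt)$, so \ax{tot}, \ax{fib} and \ax{cong}
give
\[
\tau t\ent\exists y\qdot\phi(t,y)\wedge py=bt.
\]
Let $K\xleftarrow{v}D\xrightarrow{h}A$ be the pullback of $b$ and $p$ in $\C$. By the
Beck--Chevalley condition and the Frobenius law, the right-hand side is
$\exists_v\angs{v,h}^*\phi$. So $v$ has a section $s$ with $\tau t\ent\phi(t,hst)$. Then
$a=hs$ satisfies $pa=b$, and it represents $\phi$ by Lemma~\ref{lem:basic}(ii).

Now let $p$ be a $\KK$-fibration. The support of $\Gamma(Ep)$ is the left-hand side of
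\ax{fib}. Write it as $\exists_{\angs{a_0,b}}\varpi$ with $\varpi$ splitting, and put
$C=\Gamma(Ep)[\angs{a_0,b},\varpi]\in\KK$. Since $Ep\circ Ea_0=Eb$, there is $a:C\to X$
with $Ea=Ea_0$ and $pa=b$. With the witness $y=aj$ we get
\[
\varpi j\ent\exists y\qdot\rho(a_0j,y)\wedge py=bj,
\]
and this transposes to \ax{fib} under $\exists_{\angs{a_0,b}}\dashv\angs{a_0,b}^*$.

It follows that $\KK$ is admissible. Terminal projections satisfy \ax{fib}, which gives
\ax{K2}. If $\sigma_0=\exists_e\varpi$ with $\varpi$ splitting, then $Y[e,\varpi]\to Y$
is a trivial $\KK$-fibration by~\eqref{eq:tfib}, which gives \ax{K1}. Now apply
Theorem~\ref{thm:model}(ii).
\end{proof}

\begin{examples}\label{ex:fibrant}
\begin{anumerate}
\item Realizability triposes have enough $\exists$-prime
predicates~\cite[Examples~6.4]{Fre19}. So for them Frey's category of fibrant objects
underlies a model category. The identity functor is a Quillen equivalence with the
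injective model structure, since enlarging $\KK$ shrinks the class of $\KK$-fibrations.

\item\label{ex:frames} Let $H$ be a frame and $\fam(H)$ the tripos $I\mapsto H^I$ on
$\Set$. Write $b\lll a$ if every $S\subseteq H$ with $a\le\bigvee S$ has an element above
$b$. By Raney's theorem~\cite{Ran53}, $H$ is completely distributive if and only if
$a=\bigvee\{b\mid b\lll a\}$ for all $a$. We claim that this is equivalent to
$\exists$-continuity of $\fam(H)$.

Indeed, a universal presentation of $a\in H^1$ is a family of elements $b\lll a$ with
join $a$. Conversely, let $H$ be completely distributive and $\varphi\in H^I$. If
$\varphi=0$, take $J=\emptyset$. Otherwise take $J=H$, and put $\psi(i,b)=b$ if
$b\lll\varphi(i)$ and $\psi(i,b)=0$ if not. Any set $M$ as in the definition is then
nonempty, and $h$ can be chosen pointwise.

Similarly, $\varpi\in H^J$ is splitting if and only if $\varpi(j)\lll\varpi(j)$ for all
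$j$. The frame $[0,1]$ is completely distributive and has no element with $a\lll a$. So
it gives a model structure with all objects fibrant, but none with the fibrations
\ax{fib}. For the frame $\mathcal O(\mathbb R)$ of open sets of reals there is no model
structure with all objects fibrant. The injective one exists in both cases.

\item Theorem~\ref{thm:model} is not exhausted by the two extreme cases. Let $\PP$ be the
indexed frame of subgroups on the category of finite abelian groups. The objects of
$\canp$ can be identified with chains of groups $(A\supseteq S\supseteq N)$, where $x$
and $y$ are related if $x,y\in S$ and $x-y\in N$. Functional relations correspond to
homomorphisms between the quotients $S/N$. Lemma~\ref{lem:colim} applies, as the fibers
are finite. The class of objects with $S=A$ is admissible, by means of the weak
equivalences
\[
(S\supseteq S\supseteq N)\to(A\supseteq S\supseteq N)\to(A/N\supseteq S/N\supseteq0).
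\]
So there is a model structure. Now let $S/N\cong\mathbb Z/2$ and $G=\mathbb Z/2^n$. A map
representing the isomorphism from $(G\supseteq2^{n-1}G\supseteq0)$ is an injection
$G\to A$. A map representing the isomorphism to $(G\supseteq G\supseteq2G)$ is a
surjection $A\to G$. For large $n$ neither exists, so $(A\supseteq S\supseteq N)$ is
neither proto-fibrant nor proto-cofibrant. Hence no model structure has all objects
cofibrant, and none has all objects fibrant.
\end{anumerate}
\end{examples}

\section{The existence of derived functors}

For a cartesian map $\Phi:\PP\to\QQ$ between indexed frames on $\C$ we put
\[
G_\Phi=E\circ\C\angs\Phi\;:\;\canp\to\C[\QQ].
\]
As in~\cite[Definition~8.3]{Fre19}, a \emph{left derived functor} of $\Phi$ is a right
Kan extension of $G_\Phi$ along $E:\canp\to\csqp$, and a \emph{right derived functor} is
a left Kan extension. These Kan extensions are not assumed to be pointwise. They are
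\emph{absolute} if they are preserved by all functors. No colimits are needed in this
section.

We use the $\exists$-completion $\hP$ of the indexed meet-semilattice underlying $\PP$.
By~\cite[Lemma~6.2, Theorem~6.3 and its proof]{Fre19}, this is an indexed frame with a
cartesian map $\eta:\PP\to\hP$ such that:
\begin{itemize}
\item the predicates $\eta\psi$ are $\exists$-prime, and in particular splitting;
\item every predicate of $\hP$ has the form $\exists_e\eta\psi$;
\item there is a morphism of indexed frames $\ve:\hP\to\PP$ with $\ve\eta=\id$.
\end{itemize}
A morphism of indexed frames can be applied to objects and to functional relations, and
we denote the resulting functor by the same letter. Thus we have
$\ve:\C[\hP]\to\csqp$ with $\ve G_\eta=E$.

\begin{lemma}\label{lem:test}
\begin{inumerate}
\item Suppose that there are a functor $R:\csqp\to\C[\hP]$ and a natural transformation
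$\lambda:G_\eta\to RE$ such that $\ve\lambda$ is invertible. Then $\canp$ has enough
proto-fibrant objects.
\item Suppose that there are a functor $L:\csqp\to\C[\hP]$ and a natural transformation
$\lambda:LE\to G_\eta$ such that $\ve\lambda$ is invertible. Then $\canp$ has enough
proto-cofibrant objects.
\end{inumerate}
\end{lemma}
\begin{proof}
In both cases $\ve\lambda$ is natural with respect to all functional relations, by
Remark~\ref{rem:ff}.

\emph{Ad (i).} Fix $X$. Write $RX=(B,\sigma)$ and $\sigma_0=\exists_e\eta\psi$ with
$e:J\to B$. The support of $\ve RX$ is $\exists_e\psi$, so $e$ is a weak equivalence from
$Z=(\ve RX)[e,\psi]$ to $\ve RX$. Hence $\alpha=(\ve\lambda_X)\inv\circ Ee:Z\rel X$ is
invertible. It suffices to show that $Z$ is proto-fibrant, since $\alpha\inv$ is then
represented by a weak equivalence.

Given $\gamma:T\rel Z$, put $\chi=R(\alpha\circ\gamma)\circ\lambda_T:G_\eta T\rel RX$. By
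naturality,
\[
\ve\chi=\ve\lambda_X\circ\alpha\circ\gamma=Ee\circ\gamma.
\]
Conditions \ax{tot} and \ax{strict} for $\chi$ give the judgment
\[
(\eta\tau_0)(t)\ent\exists j\qdot(\eta\psi)(j)\wedge\chi(t,ej)
\]
in $\hP$. Since $\eta\tau_0$ is splitting, we can take $j=gt$ for some $g:K\to J$.
Applying $\ve$, we obtain
\[
\tau t\ent\psi(gt)\wedge(Ee\circ\gamma)(t,egt).
\]
By Lemma~\ref{lem:basic}(ii), $eg$ is a map representing $Ee\circ\gamma$. By
Lemma~\ref{lem:basic}(iii), $g$ is a map $T\to Z$. Cancelling $Ee$ gives $Eg=\gamma$.

\emph{Ad (ii).} Define $\sigma$, $e$, $\psi$ and $Z$ as before, with $LX$ in place of
$RX$. Then $\alpha=\ve\lambda_X\circ Ee:Z\rel X$ is invertible, and it suffices to show
that $Z$ is proto-cofibrant. Given $\gamma:Z\rel T$, put
$\chi=\lambda_T\circ L(\gamma\circ\alpha\inv):LX\rel G_\eta T$. By naturality,
$\ve\chi\circ Ee=\gamma$. In $\hP$ we have
\[
(\eta\psi)(j)\ent\sigma(ej)\ent\exists t\qdot\chi(ej,t),
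\]
so there is $g:J\to K$ with $(\eta\psi)(j)\ent\chi(ej,gj)$. Applying $\ve$ and
Lemma~\ref{lem:basic}(i), we get $\psi j\ent\gamma(j,gj)$. So $g$ represents $\gamma$.
\end{proof}

\begin{theorem}\label{thm:derived}
Let $\PP$ be an indexed frame on $\C$, and let $\Phi$ range over the cartesian maps from
$\PP$ to indexed frames on $\C$. The following are equivalent.
\begin{description}
\item[(L1)] Every $\Phi$ has a left derived functor.
\item[(L2)] Every $\Phi$ has an absolute left derived functor.
\item[(L3)] $\PP$ is $\exists$-continuous.
\end{description}
Among the following conditions, \ax{R2} and \ax{R3} are equivalent. All three are
equivalent if every object of $\C$ admits a monomorphism into an object with a global
element.
\begin{description}
\item[(R1)] Every $\Phi$ has a right derived functor.
\item[(R2)] Every $\Phi$ has an absolute right derived functor.
\item[(R3)] $\canp$ has enough proto-fibrant objects.
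\end{description}
\end{theorem}
\begin{proof}
By Proposition~\ref{prop:cont}, \ax{L3} says that there are enough proto-cofibrant
objects. Trivially \ax{L2} implies \ax{L1}, and \ax{R2} implies \ax{R1}.

\smallskip

\emph{From \ax{R3} to \ax{R2}, and from \ax{L3} to \ax{L2}.} This is a variant
of~\cite[Lemma~7.3]{Fre19}. Let $\mathbb H$ be the quotient of $\canp$ which identifies
parallel maps with the same image under $E$, and let $\overline E:\mathbb H\to\csqp$ be
the induced faithful functor. If $X\to F$ is a weak equivalence into a proto-fibrant
object, then
\[
\mathbb H(T,F)\cong\csqp(T,F)\cong\csqp(T,X)
\]
naturally in $T$. So under \ax{R3} the functor $\overline E$ has a right adjoint $S$. By
the last sentence of Lemma~\ref{lem:basic}(i), $G_\Phi$ descends to a functor
$\overline G$ on $\mathbb H$. The unit of $\overline E\dashv S$ exhibits $\overline GS$
as an absolute left Kan extension of $\overline G$ along $\overline E$. Since
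$\canp\to\mathbb H$ is full and bijective on objects, precomposition with it is fully
faithful. So $\overline GS$ is also an absolute left Kan extension of $G_\Phi$ along
$E$. The other case is dual.

\smallskip

\emph{From \ax{R2} to \ax{R3}, and from \ax{L2} to \ax{L3}.} Take an absolute derived
functor of $\eta$, with universal transformation $\lambda$. Then $\ve\lambda$ is the
universal transformation of a Kan extension of $E$ along $E$. It is invertible by
Remark~\ref{rem:ff}, and Lemma~\ref{lem:test} applies.

\smallskip

\emph{A test map.} For the remaining implications we construct a single $\Phi$ whose
derived functors cannot exist without satisfying the hypothesis of
Lemma~\ref{lem:test}.

Let $\PP_\bot$ be obtained from $\PP$ by adding a new least element $\bot$ to each fiber,
with $f^*\bot=\bot$ and $\exists_f\bot=\bot$. It is an indexed frame, since both sides of
the Frobenius and Beck--Chevalley equations are $\bot$ as soon as an argument is. If the
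domain of a functional relation has a relation other than $\bot$, then by \ax{tot} and
\ax{strict} neither the functional relation nor the relation of its codomain is $\bot$.
Hence $\csqp$ is a full subcategory of $\C[\PP_\bot]$ which is closed under
isomorphism. Define $\hP_\bot$ likewise, and extend $\ve$ by $\ve\bot=\bot$. Put
\[
\QQ(I)=\bigl\{(q,p_0,p_1,\dots)\in\hP_\bot(I)\times\PP_\bot(I)^{\mathbb N}
\bigm| p_n=\ve q\text{ for all but finitely many }n\bigr\}.
\]
Since $\ve$ is a morphism of indexed frames, $\QQ$ is an indexed frame under the
coordinatewise operations. The projections $\pi_\infty:\QQ\to\hP_\bot$ and
$\pi_n:\QQ\to\PP_\bot$ are morphisms of indexed frames. Define the cartesian map
\[
\Phi:\PP\to\QQ,\qquad\Phi\varphi=(\eta\varphi,\varphi,\varphi,\dots).
\]
Suppressing inclusions, we have $\pi_nG_\Phi=E$ and $\pi_\infty G_\Phi=G_\eta$.

Suppose that $D$ is a left or right derived functor of $\Phi$, with universal
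transformation $\mu$, and that this Kan extension is preserved by all the functors
$\pi_n:\C[\QQ]\to\C[\PP_\bot]$ with $n\in\mathbb N$. By Remark~\ref{rem:ff}, every
$\pi_n\mu$ is invertible. Fix $X$. The object $DX$ and the morphism $\mu_X$ are each
given by one predicate of $\QQ$. So for large $n$, depending on $X$, we have
\[
\ve\pi_\infty DX=\pi_nDX\qquad\text{and}\qquad\ve\pi_\infty\mu_X=\pi_n\mu_X.
\]
Thus $\ve\pi_\infty\mu$ is invertible. In particular $\ve\pi_\infty DX\cong X$, so the
relation of $\pi_\infty DX$ is not $\bot$, and $\pi_\infty D$ takes values in $\C[\hP]$.
Hence Lemma~\ref{lem:test} applies to $\pi_\infty D$ and $\lambda=\pi_\infty\mu$.

It remains to prove the preservation. Right adjoints preserve right Kan extensions, and
left adjoints preserve left Kan extensions~\cite[Theorem~X.5.1]{Mac98}. So it suffices to
construct adjoints of $\pi_n$.

\smallskip

\emph{From \ax{L1} to \ax{L3}.} For $X=(A,\rho)$ in $\C[\PP_\bot]$, let
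$X^\bot\in\C[\QQ]$ be $A$ with the relation which is $\rho$ in coordinate $n$ and $\bot$
in all other coordinates. A functional relation $X^\bot\rel Y$ is $\bot$ outside
coordinate $n$, and in coordinate $n$ it is an arbitrary functional relation
$X\rel\pi_nY$. So $X\mapsto X^\bot$ is left adjoint to $\pi_n$, and $\pi_n$ preserves
right Kan extensions.

\smallskip

\emph{From \ax{R1} to \ax{R3}.} Assume the condition on $\C$, and let $X=(A,\rho)$ be in
$\C[\PP_\bot]$. If $m:A\to A'$ is monic, then $mx=my\ent x=y$ by the Beck--Chevalley
condition. Hence $\exists_{m\times m}\rho$ is a partial equivalence relation on $A'$, and
$m$ is a weak equivalence $X\to(A',\exists_{m\times m}\rho)$. Replacing $X$ by an
isomorphic object, we may thus assume that $A$ has a global element.

Let $X^\top\in\C[\QQ]$ be $A$ with the relation which is $\rho$ in coordinate $n$ and
$\top$ in all other coordinates. Consider a functional relation $\phi:Y\rel X^\top$. In
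each coordinate other than $n$, conditions \ax{strict}, \ax{cong} and \ax{tot} force
$\phi(u,x)\equiv\sigma u$. Conversely this predicate is functional in those coordinates,
because $A$ has a global element. Changing one coordinate $n\in\mathbb N$ of a predicate
of $\QQ$ gives a predicate of $\QQ$, so coordinate $n$ of $\phi$ can be any functional
relation $\pi_nY\rel X$. Thus $\pi_n$ has a right adjoint with value $X^\top$ at $X$,
and it preserves left Kan extensions.
\end{proof}

When $\canp$ has finite colimits, we conclude from Proposition~\ref{prop:cofibrant} and
Theorem~\ref{thm:fibrant} that \ax{L1} holds exactly when there is a model structure with
all objects fibrant, and \ax{R2} exactly when there is one with all objects cofibrant. Our
last examples show that Theorem~\ref{thm:derived} goes strictly
beyond~\cite[Theorem~8.4]{Fre19}, and that its condition on $\C$ is needed.

\begin{examples}
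\begin{anumerate}
\item By Examples~\ref{ex:fibrant}\ref{ex:frames}, all cartesian maps out of $\fam(H)$
have left derived functors if and only if $H$ is completely distributive. This holds for
$H=[0,1]$, which does not have enough $\exists$-prime predicates. For
$H=\mathcal O(\mathbb R)$ the test map has a right derived functor but no left derived
functor.

\item In general \ax{R1} does not imply \ax{R3}. Let $\C$ be $\Set$ with a new terminal
object $*$ adjoined, so that there is no morphism from $*$ to a set. Let $\PP$ be the
indexed frame $\sub$ of subsets, extended by $\PP(*)=\PP(1)$. Then $\csqp\simeq\Set$. Any
object isomorphic to $(\{0,1\},=)$ is carried by a set, so it receives a functional
relation from $(*,\top)$ but no map. Hence \ax{R3} fails. To verify \ax{R1}, let
$\Phi:\PP\to\QQ$ be cartesian, and write $v:1\to*$.

Suppose that $\exists_v\top=\top$ in $\QQ$. The subcategory $\Set\angs{\sub}$ of $\canp$
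is coreflective, and both $E$ and $G_\Phi$ invert the counit. So for any functor $D$,
transformations $G_\Phi\to DE$ correspond bijectively to their restrictions to
$\Set\angs\sub$. As $\sub$ is a tripos on $\Set$, the restriction of $\Phi$ has an
absolute right derived functor, and this gives one for $\Phi$.

Suppose that $\exists_v\top\ne\top$. By \ax{tot}, the only object of $\C[\QQ]$ with a
global element is then the terminal object $(*,\top)$. So a functor $D$ admitting a
transformation $G_\Phi\to DE$ sends all non-initial objects of $\csqp$ to $(*,\top)$.
Every initial object of $\csqp$ has a unique map to $X_0=(*,\emptyset)$, and this map is
a weak equivalence. Hence transformations $G_\Phi\to DE$ into such a $D$ correspond to
morphisms $G_\Phi X_0\to DX_0$. The functor sending initial objects to $G_\Phi X_0$ and
all others to $(*,\top)$ is therefore a right derived functor of $\Phi$.
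\end{anumerate}
\end{examples}

\end{document}
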